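\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\of}[1]{\left( #1 \right)}

\title[Power of $k$ choices via Hall's theorem]{Power of $k$ choices and rainbow spanning trees: \\ a short proof via Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Erd\H{o}s-R\'enyi random graph process on $n$ vertices in which every edge carries a random list of $k \ge 2$ colours out of $n-1$. Bal, Bennett, Frieze, and Pra\l{}at proved that, asymptotically almost surely, a rainbow spanning tree exists as soon as the graph is connected and every colour has appeared. Their proof verifies Edmonds' matroid intersection condition through a long case analysis.

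In this paper, we give a short, elementary proof of their theorem. We order the vertices by distance from a root, give each edge to its later endpoint, and match vertices to colours. Hall's condition for this matching follows from two first moment estimates, each of which ends in a geometric series.
\end{abstract}

\maketitle

\section{Introduction and the main result}

This paper concerns a coloured version of the \textbf{Erd\H{o}s-R\'enyi random graph process}. Let $V$ be a set of $n$ vertices, let $N=\binom n2$, and list the edges of the complete graph on $V$ in a uniformly random order $e_1,\ldots,e_N$. The graph at time $m$ is $\G(n,m)=(V,\{e_1,\ldots,e_m\})$. Logarithms are natural, limits are taken as $n\to\infty$, and an event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$.

\bigskip

A subgraph of an edge-coloured graph is \textbf{rainbow} if no colour is repeated on its edges. Rainbow Hamilton cycles in randomly coloured random graphs were studied by Cooper and Frieze~\cite{CF} and by Frieze and Loh~\cite{FL}. For spanning trees, the question goes back to Frieze and McKay~\cite{FM}. It was later taken up for randomly perturbed graphs by Aigner-Horev, Hefetz, and Lahiri~\cite{AHL}, and for random subgraphs of dense regular graphs by Bradshaw~\cite{Bradshaw}.

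We work in the model of Bal, Bennett, Frieze, and Pra\l{}at~\cite{BBFP}. Fix a positive integer $k$, and let $W$ be a set of $n-1$ colours. Every edge $e$ receives a \textbf{list} $c(e)$, which is a uniformly random $k$-element subset of $W$. The lists are independent of one another and of the graph process. A \textbf{rainbow spanning tree} is now a spanning tree whose edges can be given distinct colours from their own lists. There are three hitting times to compare:
\begin{align*}
m_{\Cc} &= \min\{m : \G(n,m) \text{ is connected}\},\\
m_{\Nn} &= \min\{m : c(e_1)\cup\cdots\cup c(e_m)=W\},\\
m_{\Rr} &= \min\{m : \G(n,m) \text{ contains a rainbow spanning tree}\},
\end{align*}
where $\min\emptyset=\infty$. A rainbow spanning tree connects $V$ and uses all of $W$, so the inequality $m_{\Rr}\ge\max\{m_{\Cc},m_{\Nn}\}$ always holds. The first of these times was located by Erd\H{o}s and R\'enyi~\cite{ER}: for every fixed $\delta>0$, a.a.s.
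\begin{equation}\label{eq:conn}
(1/2-\delta)\, n\log n \le m_{\Cc} \le (1/2+\delta)\, n\log n.
\end{equation}

For $k=1$, Frieze and McKay~\cite{FM} showed that the trivial lower bound on $m_{\Rr}$ is a.a.s.\ attained. The same was proved for all larger $k$ in~\cite{BBFP}. The most delicate case is $k=2$, where either of $m_{\Cc}$ and $m_{\Nn}$ may come last. Our purpose is to give a short proof of that result.

\begin{theorem}[Bal, Bennett, Frieze, and Pra\l{}at~\cite{BBFP}]\label{thm:main}
Let $k\ge2$ be fixed. Then a.a.s.
$$
m_{\Rr}=\max\{m_{\Cc},m_{\Nn}\}.
$$
\end{theorem}

The proof in~\cite{BBFP}, which is the only earlier one we know of, starts from Edmonds' matroid intersection theorem. It has to bound the number of components of the subgraph formed by each set of colours, and does so in six ranges for the size of the set, some of them divided further. It also uses concentration inequalities, a transfer from the binomial random graph, and a union bound over time. The proof below needs none of these. The only results it quotes are Hall's theorem and~\eqref{eq:conn}.

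\bigskip

We look only for trees in which every vertex but the first is joined to an earlier vertex in a fixed ordering. Finding such a rainbow tree is a bipartite matching problem. This reduction is not new. Korula and P\'al~\cite{KP} used a vertex ordering to replace the cycle matroid by a partition matroid (see also~\cite{BSY}). Closest to our use of it is the work of Bennett, Dubroff, Frieze, and Pegden~\cite{BDFP}, who build short rainbow spanning trees on random points by matching colours to lower endpoints of edges. Matchings between vertices and colours also appear in~\cite{BBCFP} and~\cite{Bradshaw}, where the selected edges may form cycles and a further argument is needed to reach a tree. Counting minimal violators of Hall's condition is the standard method for random bipartite graphs (see~\cite[Section~4.1]{JLR}), and is used in~\cite{BBCFP} as well.

What we add is that, for $k\ge2$, the reduction a.a.s.\ loses nothing, even at the exact hitting time. The reason is that the ordering can be chosen before any colour is revealed, in such a way that every vertex but the first has an earlier neighbour and almost all vertices have many.

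Section~\ref{sec:condition} contains the reduction and the choice of the ordering, both of which are deterministic. In Section~\ref{sec:proof}, we check that the resulting condition a.a.s.\ holds.

\section{Sufficient condition for the existence of a rainbow spanning tree}\label{sec:condition}

Let $G$ be a graph on $V$ whose edges carry lists of colours from $W$. Given an ordering $v_1,\ldots,v_n$ of $V$, put $V'=V\setminus\{v_1\}$. We say that an edge is \textbf{owned} by its later endpoint. Thus every edge has exactly one owner, and the owner lies in $V'$. A vertex \textbf{sees} a colour in $G$ if that colour is on the list of some edge of $G$ that it owns.

Recall Hall's theorem~\cite{Hall}: a bipartite graph with parts of equal size has a perfect matching if every subset $I$ of the first part has a neighbourhood $\Gamma(I)$ of size at least $|I|$.

\begin{lemma}\label{lem:condition}
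Fix any ordering of $V$, and suppose that every colour of $W$ occurs in $G$. Then $G$ has a rainbow spanning tree, unless there are sets $I\subseteq W$ and $U\subseteq V'$ with $|U|=|I|-1\ge1$ such that no vertex of $V'\setminus U$ sees a colour of $I$, and every vertex of $U$ sees at least two colours of $I$.
\end{lemma}

\begin{proof}
Form a bipartite graph with parts $W$ and $V'$ by joining each colour to the vertices that see it. Suppose that it has a perfect matching. For each $v\in V'$, select an edge owned by $v$ whose list contains the colour matched to $v$. This gives $n-1$ distinct edges with distinct colours. The edge selected for $v$ leads to an earlier vertex, so these edges connect every vertex to $v_1$. Hence they form a rainbow spanning tree.

Otherwise, by Hall's theorem, there is an inclusion-minimal set $I\subseteq W$ with $|\Gamma(I)|<|I|$. Let $U=\Gamma(I)$. For each $w\in I$, minimality gives
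$$
|I|-1\le|\Gamma(I\setminus\{w\})|\le|U|\le|I|-1.
$$
So $|U|=|I|-1$, and $\Gamma(I\setminus\{w\})=U$ for all $w\in I$, which means that every vertex of $U$ sees at least two colours of $I$. Finally, $U\neq\emptyset$, since every colour occurs on some edge and is seen by the owner of that edge.
\end{proof}

Next, we choose the ordering. Let $d(v)$ be the number of edges of $G$ owned by $v$, and let $\alpha(G)$ be the largest size of an independent set in $G$.

\begin{lemma}\label{lem:order}
If $G$ is connected, then $V$ can be ordered, without reference to the lists, so that $d(v)\ge1$ for all $v\in V'$ and, for every positive integer $K$, at most $(K+1)\alpha(G)$ vertices have $d(v)\le K$.
\end{lemma}

\begin{proof}
Pick any vertex $v_1$ and order $V$ by distance from it, breaking ties arbitrarily. Every other vertex then has an earlier neighbour. Now go through the vertices with $d(v)\le K$ in order, putting each into one of $K+1$ classes. At most $K$ classes contain an earlier neighbour of the current vertex, so we can keep every class independent. Each class therefore has size at most $\alpha(G)$.
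\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $k\ge2$ is fixed and $n$ is large. Let
$$
m_-=\lceil 0.4\,n\log n\rceil,\qquad m_+=\lfloor n\log n\rfloor,\qquad \Delta=10\log n.
$$
We need only the following crude facts about the process.

\begin{lemma}\label{lem:typical}
A.a.s.\ all of the following hold:
\begin{enumerate}
\item[(i)] $m_-\le m_{\Cc}\le m_+$;
\item[(ii)] $\G(n,m_+)$ has maximum degree at most $\Delta$;
\item[(iii)] $\alpha(\G(n,m_-))\le 2n/\sqrt{\log n}$;
\item[(iv)] $m_{\Nn}\le m_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:conn}. Put $t=\lceil\Delta\rceil$ and $a=\lceil 2n/\sqrt{\log n}\,\rceil$. By the union bound, (ii), (iii), and (iv) fail with probability at most, respectively,
\begin{gather*}
n\binom{m_+}{t}\of{\frac2n}^t\le n\of{\frac e5}^{10\log n}=o(1),\\
\binom na\of{1-\frac{a(a-1)}{n(n-1)}}^{m_-}\le 2^n e^{-(1.6+o(1))n}=o(1),\\
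(n-1)\of{1-\frac{k}{n-1}}^{m_+}\le n e^{-2m_+/n}=o(1). \qedhere
\end{gather*}
\end{proof}

\bigskip

Properties (i)--(iii) do not involve the colours. We condition on an arbitrary sequence $e_1,\ldots,e_N$ that satisfies them, and we do not condition on (iv). The graphs
$$
G_{\Cc}=\G(n,m_{\Cc})\qquad\text{and}\qquad G_+=\G(n,m_+)
$$
are now fixed, with $G_{\Cc}\subseteq G_+$, while the lists are still independent and uniform. Order $V$ by applying Lemma~\ref{lem:order} to $G_{\Cc}$, and let $d(v)$ be the number of edges of $G_{\Cc}$ owned by $v$. The same ordering determines the owners of all later edges.

Call a pair of sets $I\subseteq W$, $U\subseteq V'$ with $|U|=|I|-1\ge1$ \textbf{bad} if
\begin{enumerate}
\item[(a)] no vertex of $V'\setminus U$ sees a colour of $I$ in $G_{\Cc}$, and
\item[(b)] every vertex of $U$ sees at least two colours of $I$ in $G_+$.
\end{enumerate}
Let $M=\max\{m_{\Cc},m_{\Nn}\}$, and suppose that (iv) holds but $m_{\Rr}>M$. Then $\G(n,M)$ contains every colour and no rainbow spanning tree, so Lemma~\ref{lem:condition} yields a pair $(I,U)$. This pair is bad, because $G_{\Cc}\subseteq\G(n,M)\subseteq G_+$. Let $X_i$ be the number of bad pairs with $|I|=i$. By Lemma~\ref{lem:typical} and Markov's inequality, the theorem will follow once we show that
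\begin{equation}\label{eq:sum}
\sum_{i=2}^{n-1}\E X_i=o(1),
\end{equation}
uniformly in the sequence on which we have conditioned.

We split the sum at $i=n/100$. In both ranges we use that, when $|I|=i$, the lists of $r$ given edges all avoid $I$ with probability
\begin{equation}\label{eq:avoid}
\of{\prod_{j=1}^{k}\frac{n-j-i}{n-j}}^{r}\le\of{1-\frac in}^{2r}.
\end{equation}

\subsection{$2\le i\le n/100$}

Fix $I$ and $U$ with $|I|=i$ and $|U|=i-1$. By (i) and (ii), the vertices outside $U$ own at least $m_--\Delta i\ge0.3\,n\log n$ edges of $G_{\Cc}$. Hence, by~\eqref{eq:avoid}, (a) holds with probability at most $n^{-0.6i}$.

For (b), write each list in a uniformly random order. By (ii), the lists of the edges of $G_+$ owned by a vertex $u$ have at most $k\Delta$ entries altogether. Two given entries, from the same list or not, both lie in $I$ with probability at most $(i/(n-1))^2\le2(i/n)^2$. There are at most $(k\Delta)^2/2$ pairs of entries, so $u$ sees two or more colours of $I$ with probability at most $(k\Delta i/n)^2$.

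Different vertices own disjoint sets of edges. Therefore (a) and the $i-1$ events that make up (b) are mutually independent. The number of choices for $(I,U)$ is $\binom{n-1}{i}\binom{n-1}{i-1}\le\frac in\binom ni^2$, and so
$$
\E X_i\le\frac in\of{\frac{en}{i}}^{2i}\of{\frac{k\Delta i}{n}}^{2i-2}n^{-0.6i}
\le n\of{\frac{e^2k^2\Delta^2}{n^{0.6}}}^{i}.
$$
Summing this geometric series from $i=2$, we find that this range contributes $O(n^{-0.2}\log^4n)=o(1)$ to~\eqref{eq:sum}.

\subsection{$n/100<i\le n-1$}

Here we use only (a). The set $S=V'\setminus U$ has size $s=n-i$, where $1\le s<0.99n$. By~\eqref{eq:avoid}, a given pair satisfies (a) with probability at most $\prod_{v\in S}p_v$, where $p_v=(s/n)^{2d(v)}$.

Let $K=\lceil\log\log n\rceil$. Every $v\in V'$ has $d(v)\ge1$, and hence $p_v\le(s/n)^2$. If $d(v)>K$, then in fact $p_v\le0.99^{2K}(s/n)^2$. By (i) and (iii) we have $\alpha(G_{\Cc})\le 2n/\sqrt{\log n}$, so Lemma~\ref{lem:order} gives
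$$
\sum_{v\in V'}p_v\le\frac{\eps s^2}{n},
\qquad\text{where}\qquad
\eps=\frac{2(K+1)}{\sqrt{\log n}}+0.99^{2K}=o(1).
$$
There are at most $\binom ni=\binom ns$ choices for $I$. Using $s!\ge(s/e)^s$, we get
$$
\E X_i\le\binom ns\sum_{\substack{S\subseteq V'\\|S|=s}}\ \prod_{v\in S}p_v
\le\binom ns\frac1{s!}\Bigl(\sum_{v\in V'}p_v\Bigr)^{s}
\le\of{\frac{en}{s}\cdot\frac es\cdot\frac{\eps s^2}{n}}^{s}=(e^2\eps)^s.
$$
This range therefore contributes at most $\sum_{s\ge1}(e^2\eps)^s=o(1)$. This establishes~\eqref{eq:sum} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
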